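\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notrem}{\textbf{Notation}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Oc}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{{\bf Painlev\'e formulas for the half-flat and the flat-to-stationary KPZ distributions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Four of the six classical one-point laws of the KPZ universality class have long been known in terms of the Painlev\'e II equation. We obtain Painlev\'e formulas for the other two. The half-flat law, which is the marginal of the Airy$_{2\to1}$ process, is shown to be the Fredholm determinant of a symmetric integrable kernel on the time axis. It is given by a solution of a degenerate Garnier system, and this solution is characterized by its behavior at infinity. The flat-to-stationary law is the product of the half-flat law and a solution of an associated linear system. We also prove that the logarithmic derivative of the half-flat distribution satisfies an algebraic differential equation of order four and none of lower order.
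\end{abstract}

\section{Introduction}

We write $\Ai$ for the Airy function and $\mathcal A_2(t)$ for the Airy$_2$ process. The one-point law of $\mathcal A_2$ is the GUE Tracy-Widom distribution. It is defined by a Fredholm determinant, but it also has the representation \cite{TW1}
\begin{equation}\label{eq:TW}
F_{\rm GUE}(x)=\exp\biggl(-\int_x^\infty (s-x)u(s)^2\,ds\biggr),\qquad u''=2u^3+xu,\qquad u(x)\sim\Ai(x)\quad (x\to+\infty).
\end{equation}

For real $\alpha$, set
\begin{equation}\label{eq:phichi}
\phi_\alpha(y):=e^{\alpha y+\frac23\alpha^3}\Ai(y+\alpha^2),\qquad
\chi_\alpha(y):=e^{-\alpha y-\frac23\alpha^3}\Ai(y+\alpha^2),
\end{equation}
and let $J$ be the operator on $L^2((x,\infty))$ with kernel
\begin{equation}\label{eq:J}
J(y,z):=\int_0^\infty\bigl(\chi_\alpha(y+\lambda)+\chi_\alpha(y-\lambda)\bigr)\phi_\alpha(z+\lambda)\,d\lambda .
\end{equation}
The \emph{half-flat distribution} is
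\begin{equation}\label{eq:F}
F(x,\alpha):=\det(1-J)=\mathbb P\Bigl(\sup_{t\le\alpha}\bigl(\mathcal A_2(t)-t^2\bigr)\le x\Bigr).
\end{equation}
The determinant is the distribution function of $\mathcal A_{2\to1}(\alpha)-\min\{0,\alpha\}^2$, where $\mathcal A_{2\to1}$ is the process of Borodin, Ferrari and Sasamoto \cite{BFS08}. The second equality is Theorem 1 of Quastel and Remenik \cite{QR13}, whose kernel differs from \eqref{eq:J} by a shift and a conjugation. The family interpolates between the GUE law at $\alpha=-\infty$, after a shift by $\alpha^2$, and the GOE law at $\alpha=+\infty$. Since the supremum over all real $t$ has distribution function $F_{\rm GOE}(4^{1/3}x)$ \cite{Joh,CQR}, we have
\begin{equation}\label{eq:pos}
F(x,\alpha)\ge F_{\rm GOE}(4^{1/3}x)>0 .
\end{equation}

For real $\nu$, also set
\begin{equation}\label{eq:Gamma}
\Gamma(y):=e^{\frac13\nu^3+\alpha\nu^2-\nu y}-2\int_0^\infty\cosh(\nu\lambda)\phi_\alpha(y+\lambda)\,d\lambda,
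\qquad
\widetilde F(x,\alpha;\nu):=\det\bigl(1-J-\chi_\alpha\otimes\Gamma\bigr).
\end{equation}
Here $\chi_\alpha\otimes\Gamma$ has kernel $\chi_\alpha(y)\Gamma(z)$. With the same shift as above, $\widetilde F$ is the one-point distribution of the process $\mathcal A_{2\to1,M,\kappa}$ of \cite[Definition 18]{BFS09} for $M=1$ and $\kappa=\nu$; one gets \eqref{eq:Gamma} by evaluating the residue at $\kappa$ in that definition. The case $\nu=0$ is the \emph{flat-to-stationary distribution}, the marginal of the Airy$_{1\to{\rm BM}}$ process.

The KPZ class has six classical subclasses (see e.g.\ \cite{Cor}): wedge, flat, stationary, and the three crossovers between two of them. Formulas like \eqref{eq:TW} were found for the wedge and flat laws by Tracy and Widom \cite{TW1,TW3}, and for the stationary and wedge-to-stationary laws by Baik and Rains \cite{BR}. Baik \cite{Baik} extended the last of these to finite rank perturbations of the Airy kernel. The two remaining laws are $F$ and $\widetilde F$. The KP equation of \cite{QR22}, which holds for general deterministic initial data, gives a partial differential equation for $F$ in $(x,\alpha)$; see \cite{BPS} for related equations for multi-time laws. To our knowledge, no ordinary differential equation has been found for either $F$ or $\widetilde F$. In this paper we find such equations, together with boundary conditions that determine the solutions, and we show that a second order equation cannot suffice.

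\subsection{Results}

\subsubsection{An integrable kernel on the time axis}

The reflected term $\chi_\alpha(y-\lambda)$ prevents \eqref{eq:J} from having the Christoffel-Darboux form of the Airy kernel. This form reappears if the operator acts in the time variable of the Airy process instead of the height variable. Set
\begin{equation}\label{eq:ab}
a(\tau)=a(x,\tau):=\Ai(x+\tau^2),\qquad b(\tau)=b(x,\tau):=\Ai'(x+\tau^2)+\tau\Ai(x+\tau^2).
\end{equation}

\begin{thm}\label{thm:kernel}
Let $K$ be the operator on $L^2((-\infty,\alpha))$ with kernel
\begin{equation}\label{eq:K}
K(\tau,\eta):=\frac{a(\tau)b(\eta)-b(\tau)a(\eta)}{\eta-\tau}.
\end{equation}
For all real $x$ and $\alpha$, $K$ is of trace class and $F(x,\alpha)=\det(1-K)$.
\end{thm}

The kernel \eqref{eq:K} does not depend on $\alpha$. Letting $\alpha\to+\infty$ gives $F_{\rm GOE}(4^{1/3}x)=\det(1-K)_{L^2(\R)}$.

\begin{rem}
The first step of the proof writes $J$ as an integral of rank one operators. Rahman \cite[Section 1.4 and Example 3]{Rah} gives this representation, and extends it to differentiable initial data. Our observation is that multiplying the two factors in the opposite order produces \eqref{eq:K}.
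\end{rem}

\subsubsection{Painlev\'e formula for $F$}

The following is our main result. A prime on $f,g,A,B$ denotes the derivative in $x$.

\begin{thm}\label{thm:main}
Fix $\alpha\in\R$. The system
\begin{equation}\label{eq:sys}
\begin{aligned}
f''&=2(fg-x)f-2A^2, &\qquad A'&=-\alpha A+fB,\\
g''&=2(fg-x)g+2B^2, &\qquad B'&=\alpha B+gA
\end{aligned}
\end{equation}
has exactly one solution near $+\infty$ such that, as $x\to+\infty$,
\begin{equation}\label{eq:bc}
A\sim a(x,\alpha),\quad B\sim b(x,\alpha),\quad
f-1\sim2\int_{-\infty}^\alpha a(x,\tau)^2d\tau,\quad
g-x\sim2\int_{-\infty}^\alpha b(x,\tau)^2d\tau .
\end{equation}
This solution is real and has no singularity on $\R$. For all real $x$,
\begin{equation}\label{eq:main}
F(x,\alpha)=\exp\biggl(-\int_x^\infty(s-x)\bigl(f(s)g(s)-s\bigr)ds\biggr).
\end{equation}
\end{thm}

\subsubsection{Hamiltonian and Lax pair}

\begin{prop}\label{prop:ham}
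The solution of Theorem \ref{thm:main} has the following properties.
\begin{enumerate}
\item It satisfies $fg'-f'g=1+2AB$, and
\begin{equation}\label{eq:H}
2\partial_x\log F=H:=(fg-x)^2-f'g'-2gA^2+2fB^2-4\alpha AB .
\end{equation}
\item Where $fA\ne0$, set $q_1=f'/f$, $p_1=fg$, $q_2=fB/A$, $p_2=-2A^2/f$. Then
\begin{equation}\label{eq:Hpq}
H=(p_1-x)^2-p_1q_1^2-q_1+p_1p_2+p_2q_2(q_1-q_2+2\alpha),
\end{equation}
and $q_j'=\partial H/\partial p_j$, $p_j'=-\partial H/\partial q_j$ for $j=1,2$.
\item Its dependence on $\alpha$ is given by
\begin{equation}\label{eq:alpha}
\partial_\alpha f=2A^2,\qquad \partial_\alpha g=2B^2,\qquad
\partial_\alpha\binom AB=V(\alpha)\binom AB ,
\end{equation}
where
\begin{equation}
V(w):=\begin{pmatrix}-2w^2-x+fg&2wf-f'\\ 2wg+g'&2w^2+x-fg\end{pmatrix}.
\end{equation}
Moreover $\partial_\alpha\log F=B\,\partial_\alpha A-A\,\partial_\alpha B$.
\end{enumerate}
\end{prop}

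A direct calculation from \eqref{eq:sys} and \eqref{eq:alpha} shows that the equations
\begin{equation}\label{eq:Lax}
\partial_wY=\Bigl(V(w)+\frac{C}{w-\alpha}\Bigr)Y,\quad
\partial_xY=\begin{pmatrix}-w&f\\ g&w\end{pmatrix}Y,\quad
\partial_\alpha Y=-\frac{C}{w-\alpha}Y,\quad
C:=\begin{pmatrix}AB&-A^2\\ B^2&-AB\end{pmatrix},
\end{equation}
are compatible. The first has an irregular singularity of Poincar\'e rank three at infinity and a simple pole with nilpotent residue at $w=\alpha$. Hence \eqref{eq:sys} and \eqref{eq:alpha} form a degenerate Garnier system of type $4+1$, one of the four-dimensional Painlev\'e equations \cite{Kim,KNS}. When $p_2=0$, \eqref{eq:Hpq} is a Painlev\'e II Hamiltonian.

\subsubsection{Formula for $\widetilde F$}

\begin{thm}\label{thm:stat}
Fix $\alpha,\nu\in\R$ and let $f,g,A,B$ be as in Theorem \ref{thm:main}. The linear system
\begin{equation}\label{eq:lin}
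G'=Ah,\qquad h''+2\alpha h'=\bigl(\nu^2-\alpha^2+2(fg-x)\bigr)h+2BG
\end{equation}
has exactly one solution such that, for some $c>0$, as $x\to+\infty$,
\begin{equation}\label{eq:linbc}
G=1+O(e^{-cx^{3/2}}),\qquad h=e^{\frac13(\alpha+\nu)^3-(\alpha+\nu)(x+\alpha^2)}+O(e^{-cx^{3/2}}).
\end{equation}
For this solution, $\widetilde F(x,\alpha;\nu)=F(x,\alpha)G(x)$. In the flat-to-stationary case $\nu=0$, it also satisfies the first order system
\begin{equation}\label{eq:lin0}
G'=Ah,\qquad fh'=(f'-\alpha f)h+2AG .
\end{equation}
\end{thm}

This is the counterpart of the wedge-to-stationary formula, in which $F_{\rm GUE}$ is multiplied by a solution of the Painlev\'e II Lax pair \cite{BR,Baik}.

\subsubsection{The order cannot be lowered}

A special solution of a fourth order system may satisfy an equation of lower order. This does not happen here for any $\alpha$.

\begin{thm}\label{thm:order}
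Fix $\alpha\in\R$ and set $\sigma(x):=\partial_x\log F(x,\alpha)$. Then $\sigma,\sigma',\sigma'',\sigma'''$ are algebraically independent over $\C(x)$, and $\sigma''''$ is algebraic over $\C(x,\sigma,\sigma',\sigma'',\sigma''')$.
\end{thm}

In particular, $\sigma$ is not an algebraic function of $x,u,u'$ for any solution $u$ of one of the six Painlev\'e equations. This remains true if one adjoins the logarithmic derivative of a solution of a second order linear equation over $\C(x,u,u')$, since the transcendence degree is then at most three. Thus $F$ has no formula of the kind known for the wedge, flat and wedge-to-stationary laws.

\subsection{Outline of the proof}

We factor $J=ST$ and check that $TS=K$. This gives Theorem \ref{thm:kernel}, and after that we use both operators. For $K$, the commutator method of Its, Izergin, Korepin and Slavnov \cite{IIKS} and of Tracy and Widom \cite{TW2} gives the equations for $A$ and $B$, the identity $\partial_x^2\log F=x-fg$, and the $\alpha$-derivatives of $f$ and $g$. For $J$, the dressing method of Zakharov and Shabat \cite{ZS} shows that $f$ and $g$ solve heat equations in $(x,\alpha)$. Eliminating the $\alpha$-derivatives leaves the ordinary differential equations \eqref{eq:sys}.

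For Theorem \ref{thm:stat} we follow \cite{Baik} in identifying the ratio of a rank one perturbed determinant to the unperturbed one with a solution of a linear system. For Theorem \ref{thm:order}, a Phragm\'en-Lindel\"of argument reduces the statement to the linearization of $\sigma$ at $+\infty$. We treat the linearization by differential Galois theory, in the manner of Kolchin \cite{Kol}.

Section \ref{sec:models} recalls some models in which $F$ and $\widetilde F$ arise. Theorem \ref{thm:kernel} is proved in Section \ref{sec:kernel}, and Theorem \ref{thm:main} and Proposition \ref{prop:ham} in Section \ref{sec:main}. Sections \ref{sec:stat} and \ref{sec:order} prove Theorems \ref{thm:stat} and \ref{thm:order}.

\section{Models}\label{sec:models}

This section is not used in the proofs.

\subsection{Exclusion process and last passage percolation}

Start the totally asymmetric simple exclusion process with particles at the negative even sites. At large times a region of density $\frac12$ meets a rarefaction fan. Near the meeting point, the fluctuations of a particle position have the limit law $F$, where $\alpha$ is the rescaled distance to that point \cite{BFS08}. The same law governs point-to-half-line last passage percolation with exponential weights \cite{BZ}.

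If the first particle is slowed down to rate $\frac12$, the system is equivalent to one with Bernoulli initial data on the positive sites. This model leads to $\widetilde F(x,\alpha;0)$. The parameter $\nu$ records a deviation of order $t^{-1/3}$ of the rate from $\frac12$, where $t$ is the time \cite{BFS09}.

\subsection{The KPZ fixed point and the parabolic Airy process}

Let $\mathfrak h(t,\xi)$ be the KPZ fixed point \cite{MQR} with initial profile $0$ for $\xi\ge0$ and $-\infty$ for $\xi<0$. Then
\begin{equation}
\mathbb P\bigl(\mathfrak h(t,\xi)\le r\bigr)=F(t^{-1/3}r,\,t^{-2/3}\xi).
\end{equation}
Hence Theorem \ref{thm:main} identifies the self-similar solution of the KP equation attached to this profile in \cite{QR22}.

By \eqref{eq:F}, $F(x,\alpha)$ is also the probability that $\mathcal A_2(t)-t^2$ has not exceeded the level $x$ by time $\alpha$. Proposition \ref{prop:ham} shows that the hazard rate of this first passage time is $A\,\partial_\alpha B-B\,\partial_\alpha A$.

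\section{Proof of Theorem \ref{thm:kernel}}\label{sec:kernel}

The Airy equation gives
\begin{equation}\label{eq:free}
\partial_\alpha\phi_\alpha=\phi_\alpha'',\qquad \partial_\alpha\chi_\alpha=-\chi_\alpha'',\qquad
\partial_xa=-\tau a+b,\qquad \partial_xb=xa+\tau b .
\end{equation}
The first factor of the integrand in \eqref{eq:J} is even in $\lambda$. Integrating by parts twice, we obtain
\begin{equation}\label{eq:Jalpha}
\partial_\alpha J(y,z)=(\partial_z^2-\partial_y^2)J(y,z)=-2\chi_\alpha(y)\phi_\alpha'(z).
\end{equation}
Also,
\[
J(y,z)=e^{\alpha(z-y)}\int_0^\infty\bigl(\Ai(y+\alpha^2+\lambda)+e^{2\alpha\lambda}\Ai(y+\alpha^2-\lambda)\bigr)\Ai(z+\alpha^2+\lambda)\,d\lambda ,
\]
which tends to $0$ as $\alpha\to-\infty$. Therefore
\begin{equation}\label{eq:JST}
J(y,z)=-2\int_{-\infty}^\alpha\chi_\tau(y)\phi'_\tau(z)\,d\tau=\int_{-\infty}^\alpha S(y,\tau)T(\tau,z)\,d\tau ,
\end{equation}
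where
\begin{equation}\label{eq:ST}
S(y,\tau):=e^{-\tau(y-x)}a(y,\tau),\qquad T(\tau,y):=-2e^{\tau(y-x)}b(y,\tau).
\end{equation}

For $\lambda\ge0$ we have $|\tau|\lambda\le\frac{2}{3\sqrt3}(\lambda+\tau^2)^{3/2}$, and $\frac23-\frac2{3\sqrt3}>\frac14$. Hence, by the decay of the Airy function,
\begin{equation}\label{eq:STbound}
|S(y,\tau)|+|T(\tau,y)|=O\bigl(e^{-\frac14(y-x+\tau^2)^{3/2}}\bigr),\qquad y\ge x,\ \tau\in\R,
\end{equation}
locally uniformly in $x$, and the same holds for all derivatives. So $S$ and $T$ are Hilbert-Schmidt operators between $L^2((-\infty,\alpha))$ and $L^2((x,\infty))$, and $\det(1-ST)=\det(1-TS)$.

It remains to compute $TS$. Let $W(y):=a(y,\tau)b(y,\eta)-b(y,\tau)a(y,\eta)$. By \eqref{eq:free},
\begin{equation}\label{eq:W}
W'(y)=(\eta-\tau)\bigl(a(y,\tau)b(y,\eta)+b(y,\tau)a(y,\eta)\bigr),
\end{equation}
and hence
\[
\bigl(e^{(\tau-\eta)(y-x)}W(y)\bigr)'=2(\eta-\tau)e^{(\tau-\eta)(y-x)}b(y,\tau)a(y,\eta)=-(\eta-\tau)T(\tau,y)S(y,\eta).
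\]
Integration over $y>x$ gives $(TS)(\tau,\eta)=W(x)/(\eta-\tau)=K(\tau,\eta)$. This proves Theorem \ref{thm:kernel}.

\section{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:ham}}\label{sec:main}

By \eqref{eq:pos}, $1-J$ and $1-K$ are invertible for all real $x$ and $\alpha$. Put $R:=(1-K)^{-1}$, a real symmetric operator, and define
\begin{equation}\label{eq:def}
f:=1+2\la a,Ra\ra,\qquad g:=x+2\la b,Rb\ra,\qquad A:=(Ra)(\alpha),\qquad B:=(Rb)(\alpha).
\end{equation}
Here $\la\cdot,\cdot\ra$ is the integral of the product over the relevant half-line. These are smooth real functions of $(x,\alpha)\in\R^2$. We set $v:=\partial_x^2\log F$.

\begin{notrem}
For $\kappa>0$, the symbol $\Oc_\kappa$ denotes a quantity that is $O(e^{-\kappa'x^{3/2}})$ as $x\to+\infty$ for every $\kappa'<\kappa$. This property is preserved under multiplication by powers of $x$ and under integration from $x$ to $\infty$.
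\end{notrem}

\subsection{Equations from $K$}

\begin{lem}\label{lem:K}
We have $A'=-\alpha A+fB$, $B'=\alpha B+gA$ and $v=x-fg$. Moreover
\begin{equation}\label{eq:fa}
\partial_\alpha f=2A^2,\qquad\partial_\alpha g=2B^2,\qquad \partial_\alpha\partial_x\log F=-2AB .
\end{equation}
\end{lem}

\begin{proof}
Write $m_1=\la a,Ra\ra$, $m_2=\la b,Rb\ra$, $m=\la a,Rb\ra$, and let $X$ be multiplication by $\tau$. By \eqref{eq:K} and \eqref{eq:W},
\begin{equation}\label{eq:Kx}
[X,K]=b\otimes a-a\otimes b,\qquad \partial_xK=a\otimes b+b\otimes a .
\end{equation}
In particular,
\begin{equation}\label{eq:sigma}
\partial_x\log F=-\tr(R\,\partial_xK)=-2m .
\end{equation}
From $[X,R]=R[X,K]R$ we find
\begin{equation}\label{eq:RX}
RXa=XRa+mRa-m_1Rb,\qquad RXb=XRb+m_2Ra-mRb .
\end{equation}
Using $\partial_xR=R(\partial_xK)R$ and \eqref{eq:free}, we obtain
\begin{align*}
\partial_x(Ra)&=mRa+m_1Rb-RXa+Rb=-XRa+fRb,\\
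\partial_x(Rb)&=m_2Ra+mRb+xRa+RXb=XRb+gRa .
\end{align*}
At $\tau=\alpha$ these are the equations for $A$ and $B$. In the same way,
\[
\partial_xm=m_2+xm_1+m_1m_2+m^2+\la a,RXb\ra-\la Xa,Rb\ra .
\]
By \eqref{eq:RX}, the last two terms add up to $m_1m_2-m^2$. Thus $2\partial_xm=fg-x$, and $v=x-fg$.

Finally, for a function $\varphi$ that does not depend on $\alpha$, differentiating the equation $(1-K)R\varphi=\varphi$ in the endpoint gives $\partial_\alpha(R\varphi)(\tau)=(RK)(\tau,\alpha)\,(R\varphi)(\alpha)$. By symmetry,
\[
\partial_\alpha\la\varphi_1,R\varphi_2\ra=(R\varphi_1)(\alpha)\,(R\varphi_2)(\alpha),
\]
and \eqref{eq:fa} follows.
\end{proof}

\subsection{Equations from $J$}

Let $N(y,z)$ be the kernel of $(1-J)^{-1}J$. By \eqref{eq:JST} and \eqref{eq:STbound}, $J$, $N$ and their derivatives decay faster than any exponential in $y$ and $z$. Hence $(1-J)^{-1}=1+N$ can be applied to smooth functions $\theta(y,\alpha)$ which, together with their derivatives, grow at most exponentially as $y\to+\infty$, locally uniformly in $\alpha$. For such $\theta$, set
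\begin{equation}
\theta^-(x,\alpha):=\bigl((1-J)^{-1}\theta\bigr)(x),\qquad \theta^+(x,\alpha):=\bigl((1-J^{t})^{-1}\theta\bigr)(x),
\end{equation}
where $J^t$ is the transpose. The next lemma is the dressing argument of \cite{ZS}; we include the short proof.

\begin{lem}\label{lem:dress}
For either sign, if $\partial_\alpha\theta=\pm\partial_y^2\theta$, then $\partial_\alpha\theta^\pm=\pm(\partial_x^2+2v)\theta^\pm$.
\end{lem}

\begin{proof}
We take the lower sign. The other case follows by transposing $J$ and reversing $\alpha$. Let $\Phi=(1-J)^{-1}\theta$, so that
\[
\Phi(y)=\theta(y)+\int_x^\infty J(y,z)\Phi(z)\,dz .
\]
Differentiation in the endpoint $x$ gives
\begin{equation}\label{eq:endpt}
\partial_x\Phi(y)=-N(y,x)\Phi(x),\qquad \partial_xN(y,z)=-N(y,x)N(x,z),\qquad \partial_x\log F=N(x,x).
\end{equation}
Apply $\partial_\alpha+\partial_y^2$ to the equation for $\Phi$, use the first equality of \eqref{eq:Jalpha}, and integrate by parts. The result is
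\[
(1-J)(\partial_\alpha\Phi+\Phi_{yy})=J(\cdot,x)\Phi_y(x)-J_z(\cdot,x)\Phi(x).
\]
In the rest of the proof, everything is evaluated at $y=z=x$. The last equation gives
\[
\partial_\alpha\theta^-+\Phi_{yy}=N\Phi_y-N_z\theta^- .
\]
By \eqref{eq:endpt}, $v=N_y+N_z-N^2$ and
\[
\partial_x\theta^-=\Phi_y-N\theta^-,\qquad \partial_x^2\theta^-=\Phi_{yy}-N_y\theta^--v\theta^--N\partial_x\theta^- .
\]
Therefore $\partial_\alpha\theta^-+\partial_x^2\theta^-=(N^2-N_y-N_z-v)\theta^-=-2v\theta^-$.
\end{proof}

\begin{lem}\label{lem:id}
Let $E:=e^{\alpha x+\frac23\alpha^3}$, and let $\mathbf 1$ and $\mathbf y$ denote the functions $y\mapsto1$ and $y\mapsto y$. Then
\[
\mathbf 1^-=f,\qquad \mathbf y^+=g,\qquad (\chi_\alpha)^-=A/E,\qquad(\phi'_\alpha)^+=EB .
\]
\end{lem}

\begin{proof}
Since $J=ST$ and $K=TS$,
\[
(1-J)^{-1}=1+SRT,\qquad (1-J)^{-1}S=SR,\qquad T(1-J)^{-1}=RT .
\]
We have $S(x,\cdot)=a$ and $T(\cdot,x)=-2b$. By \eqref{eq:free},
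\[
\partial_y\bigl(e^{\tau y}a(y,\tau)\bigr)=e^{\tau y}b(y,\tau),\qquad \partial_y\bigl(e^{-\tau y}b(y,\tau)\bigr)=ye^{-\tau y}a(y,\tau).
\]
Hence $T\mathbf 1=2a$ and $S^t\mathbf y=-b$, which gives the first two formulas. For the other two, note that $\chi_\alpha=E^{-1}S(\cdot,\alpha)$ and $\phi_\alpha'=-\frac12E\,T(\alpha,\cdot)$, while $(SR)(x,\alpha)=A$ and $(RT)(\alpha,x)=-2B$.
\end{proof}

Applying Lemma \ref{lem:dress} to $\mathbf 1$ and $\mathbf y$, and using \eqref{eq:fa}, we find
\[
2A^2=-f''-2vf,\qquad 2B^2=g''+2vg .
\]
Together with Lemma \ref{lem:K}, this shows that the functions \eqref{eq:def} solve \eqref{eq:sys} on $\R$.

\subsection{Boundary conditions}

For $x\ge0$ we have $(x+\tau^2)^{3/2}\ge x^{3/2}+|\tau|^3$. Hence the $L^2$ norms of $a$, $b$ and their $x$-derivatives are $\Oc_{2/3}$. Integrating the second equation of \eqref{eq:Kx} from $x$ to $\infty$, we see that the trace norms of $K$ and its $x$-derivatives are $\Oc_{4/3}$, and so is the $L^2$ norm of $K(\alpha,\cdot)$. Since $R=1+KR$,
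\begin{equation}
A=a(\alpha)+\Oc_2,\quad B=b(\alpha)+\Oc_2,\quad f=1+2\la a,a\ra+\Oc_{8/3},\quad g=x+2\la b,b\ra+\Oc_{8/3}.
\end{equation}
On the other hand, $|a(\alpha)|$ and $|b(\alpha)|$ are of size $e^{-(2/3+o(1))x^{3/2}}$, while $\la a,a\ra$ and $\la b,b\ra$ are of size $e^{-(4/3+o(1))x^{3/2}}$. This proves \eqref{eq:bc}. Both $\log F$ and $\partial_x\log F$ are $\Oc_{4/3}$, so integrating $v=x-fg$ twice gives \eqref{eq:main}.

\subsection{Uniqueness}

\begin{lem}\label{lem:airy}
Let $c>0$, $d\in\R$ and $\kappa>\frac23\sqrt c$. Suppose that $y$ is bounded near $+\infty$ and that
\[
y'=z+\Oc_\kappa,\qquad z'=(cx+d)y+\Oc_\kappa .
\]
Then $(y,z)=\gamma\,(y_0,y_0')+\Oc_\kappa$ for a constant $\gamma$, where $y_0(x)=\Ai(c^{1/3}(x+d/c))$.
\end{lem}

\begin{proof}
The homogeneous system has two solutions of sizes $\exp\bigl(\pm(\frac23\sqrt c+o(1))x^{3/2}\bigr)$, with constant Wronskian. Since $\kappa>\frac23\sqrt c$, both integrals in the variation of constants formula can be taken from $x$ to $\infty$. This gives a particular solution which is $\Oc_\kappa$. Boundedness excludes the growing solution.
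\end{proof}

Any solution of \eqref{eq:sys} and \eqref{eq:bc} has $A,B=\Oc_{2/3}$ and $f-1,\,g-x=\Oc_{4/3}$. By \eqref{eq:sys}, $f'',g''=\Oc_{4/3}$, and hence also $f',\,g'-1=\Oc_{4/3}$.

Take two such solutions and denote differences by $\delta$. We claim that
\begin{equation}\label{eq:ind}
\delta A,\ \delta B=\Oc_\kappa,\qquad \delta f,\ \delta g,\ \delta f',\ \delta g'=\Oc_{\kappa+2/3}
\end{equation}
for every $\kappa$. This is true for $\kappa=\frac23$. We assume it for some $\kappa\ge\frac23$ and prove it for $\kappa+\frac43$.

Both $\delta((f-1)B)$ and $\delta((g-x)A)$ are $\Oc_{\kappa+4/3}$. Hence $y=\delta A$ and $z=\delta B-\alpha\,\delta A$ satisfy
\[
y'=z+\Oc_{\kappa+4/3},\qquad z'=(x+\alpha^2)y+\Oc_{\kappa+4/3}.
\]
By \eqref{eq:bc}, $\delta A=o(\Ai(x+\alpha^2))$, so $\gamma=0$ in Lemma \ref{lem:airy}. Thus $\delta A,\delta B=\Oc_{\kappa+4/3}$.

Next let $\mu=x\,\delta f+\delta g$. Then $\delta(fg-x)=\mu+\Oc_{\kappa+2}$, and \eqref{eq:sys} gives
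\[
\delta f''=2\mu+\Oc_{\kappa+2},\qquad\delta g''=2x\mu+\Oc_{\kappa+2}.
\]
The derivative of $\delta g'-x\,\delta f'+\delta f$ is $\delta g''-x\,\delta f''=\Oc_{\kappa+2}$. So this function is itself $\Oc_{\kappa+2}$, which means that $\mu'=2x\,\delta f'+\Oc_{\kappa+2}$. Lemma \ref{lem:airy} applies to $(y,z)=(\delta f',2\mu)$ with $c=4$, $d=0$, and gives
\[
\delta f=-\gamma\int_x^\infty\Ai(4^{1/3}s)\,ds+\Oc_{\kappa+2}.
\]
The integral is of exact order $x^{-3/4}e^{-\frac43x^{3/2}}$. Since $(x+\tau^2)^{3/2}\ge x^{3/2}+\frac32x^{1/2}\tau^2$, we also have
\[
\int_\R a(x,\tau)^2d\tau=O\bigl(x^{-3/4}e^{-\frac43x^{3/2}}\bigr).
\]
Therefore \eqref{eq:bc} forces $\gamma=0$. So $\delta f$, $\delta f'$, $\mu$ and $\mu'$ are $\Oc_{\kappa+2}$, and hence so are $\delta g$ and $\delta g'$. This proves \eqref{eq:ind} for all $\kappa$.

By \eqref{eq:sys}, the vector
\[
Z=\bigl(\delta f,\ x^{-1/2}\delta f',\ x^{-1}\delta g,\ x^{-3/2}\delta g',\ \delta A,\ x^{-1/2}\delta B\bigr)
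\]
satisfies $|Z'|\le c\,x^{1/2}|Z|$ for some $c$ and all large $x$. By Gronwall's inequality, either $Z\equiv0$, or $|Z|$ is bounded below by a positive multiple of $e^{-cx^{3/2}}$. The second alternative contradicts \eqref{eq:ind}. This completes the proof of Theorem \ref{thm:main}.

\subsection{Proof of Proposition \ref{prop:ham}}

From \eqref{eq:sys},
\begin{gather*}
(AB)'=gA^2+fB^2,\qquad (fg'-f'g)'=2(AB)',\\
(gA^2-fB^2)'=g'A^2-f'B^2-2\alpha(AB)',\\
(f'g')'=2(fg-x)(fg)'-2g'A^2+2f'B^2 .
\end{gather*}
Hence $fg'-f'g-2AB$ is constant and $H'=2(x-fg)=2v$. Letting $x\to+\infty$ fixes the constants and proves part 1.

Substituting $fg'=1+p_1q_1-p_2q_2$ into \eqref{eq:H} gives \eqref{eq:Hpq}, and \eqref{eq:sys} becomes
\begin{align*}
q_1'&=2(p_1-x)-q_1^2+p_2, & p_1'&=1+2p_1q_1-p_2q_2,\\
q_2'&=p_1+q_2(q_1-q_2+2\alpha), & p_2'&=-p_2(q_1-2q_2+2\alpha).
\end{align*}
These are Hamilton's equations for \eqref{eq:Hpq}, which proves part 2.

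The first two equations of \eqref{eq:alpha} are in \eqref{eq:fa}. For the third, apply Lemma \ref{lem:dress} to $\chi_\alpha$ and $\phi_\alpha'$, and use Lemma \ref{lem:id}, $\partial_\alpha E=(x+2\alpha^2)E$, and
\[
E\,(A/E)''=(4\alpha^2+fg)A+(f'-2\alpha f)B,\qquad E^{-1}(EB)''=(4\alpha^2+fg)B+(g'+2\alpha g)A .
\]
Finally, differentiating the equations for $A'$ and $B'$ in $\alpha$ gives
\[
(B\,\partial_\alpha A-A\,\partial_\alpha B)'=B(-A+2A^2B)-A(B+2AB^2)=-2AB=(\partial_\alpha\log F)' .
\]
Both $B\,\partial_\alpha A-A\,\partial_\alpha B$ and $\partial_\alpha\log F=-(RK)(\alpha,\alpha)$ tend to $0$ as $x\to+\infty$, so they are equal.

\section{Proof of Theorem \ref{thm:stat}}\label{sec:stat}

The perturbation in \eqref{eq:Gamma} has rank one. Hence $\widetilde F=FG$ with
\[
G:=1-\la\Gamma,(1-J)^{-1}\chi_\alpha\ra .
\]
Set $\psi:=\Gamma^+$ and $h:=\psi/E$. By \eqref{eq:endpt} and Lemma \ref{lem:id},
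\[
G'=\Gamma^+\,(\chi_\alpha)^-=Ah .
\]
From \eqref{eq:Gamma}, \eqref{eq:free} and two integrations by parts,
\begin{equation}
\partial_\alpha\Gamma=\Gamma''=\nu^2\Gamma+2\phi_\alpha' .
\end{equation}
We compute $\partial_\alpha\psi$ in two ways. By Lemma \ref{lem:dress}, it equals $\psi''+2v\psi$. On the other hand, $\partial_\alpha J^t=-2\phi_\alpha'\otimes\chi_\alpha$ by \eqref{eq:Jalpha}, so
\[
\partial_\alpha\psi=(\partial_\alpha\Gamma)^+-2(\phi_\alpha')^+\la\chi_\alpha,(1-J^t)^{-1}\Gamma\ra=\nu^2\psi+2EB-2EB(1-G).
\]
Therefore
\begin{equation}\label{eq:psi}
\psi''=(\nu^2-2v)\psi+2EBG ,
\end{equation}
which is the second equation of \eqref{eq:lin}.

The kernel $J(y,z)$ does not depend on $x$, and by \eqref{eq:STbound} with $x=0$ it is $O(e^{-\frac14(y^{3/2}+z^{3/2})})$ for $y,z\ge0$. Hence $G-1$ and $\psi-e^{\frac13\nu^3+\alpha\nu^2-\nu x}$ are $O(e^{-cx^{3/2}})$ for some $c>0$. This is \eqref{eq:linbc}.

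For the difference of two solutions satisfying \eqref{eq:linbc}, the functions $\delta G$ and $\delta h$ decay faster than any exponential. Integrating the second equation of \eqref{eq:lin} shows the same for $\delta h'$. The system has bounded coefficients near $+\infty$, so a nonzero solution cannot decay this fast. This proves uniqueness.

When $\nu=0$, equations \eqref{eq:sys} and \eqref{eq:psi} give
\[
(f\psi'-f'\psi)'=2EfBG+2A^2\psi=(2EAG)' .
\]
Both $f\psi'-f'\psi$ and $2EAG$ tend to $0$ at $+\infty$, so they are equal. This is \eqref{eq:lin0}, and Theorem \ref{thm:stat} is proved.

\section{Proof of Theorem \ref{thm:order}}\label{sec:order}

By Proposition \ref{prop:ham}, $\sigma$ lies in the field $\C(x,q_1,p_1,q_2,p_2)$. This field is closed under differentiation and has transcendence degree at most four over $\C(x)$. So only the independence needs proof. Since $\sigma$ is real analytic, it suffices to work near $+\infty$.

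\subsection{Reduction to the linearization}

By \eqref{eq:sigma}, $\sigma=\sigma_0-2\la a,KRb\ra$, where $\sigma_0:=-2\la a,b\ra$. The norm estimates in Section \ref{sec:main} give
\begin{equation}\label{eq:s0}
\sigma_0^{(j)}=\Oc_{4/3},\qquad\sigma^{(j)}=\sigma_0^{(j)}+\Oc_{8/3},\qquad j\ge0 .
\end{equation}

We also need a bound for complex $x$. For $|\arg\zeta|\le\pi$,
\[
|\Ai(\zeta)|+|\Ai'(\zeta)|=O\bigl((1+|\zeta|)^{1/4}e^{-\frac23\operatorname{Re}\zeta^{3/2}}\bigr).
\]
The function $t\mapsto\operatorname{Re}(x+t)^{3/2}$ is non-decreasing, since the principal square root has non-negative real part. Hence $\operatorname{Re}(x+\tau^2)^{3/2}\ge-|x|^{3/2}$ for all real $\tau$. Also $\operatorname{Re}(x+\tau^2)^{3/2}\ge\frac12|\tau|^3$ when $\tau^2\ge10|x|$. It follows that $\sigma_0$ is entire, and with Cauchy's estimates,
\begin{equation}\label{eq:type}
\sigma_0^{(j)}(x)=O\bigl(e^{(\frac43+\epsilon)|x|^{3/2}}\bigr),\qquad x\in\C,
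\end{equation}
for every $\epsilon>0$.

Suppose that $P(x;\sigma,\sigma',\sigma'',\sigma''')=0$ for a nonzero polynomial $P$. Let $P_d$ be its nonzero homogeneous part of lowest degree $d$ in the last four variables, and put
\[
\Psi(x):=P_d(x;\sigma_0,\sigma_0',\sigma_0'',\sigma_0''').
\]
By \eqref{eq:s0}, $\Psi=\Oc_{4(d+1)/3}$. Choose $\frac43d<\kappa<\frac43(d+1)$. By \eqref{eq:type}, the function $\Psi(\zeta^{2/3})e^{\kappa\zeta}$ is of exponential type in the upper half-plane. It is continuous up to the real axis and decays exponentially at both ends of that axis. Such a function vanishes identically, because its logarithmic integral diverges (see e.g.\ \cite[Chapter 6]{Boas}). Hence $\Psi\equiv0$.

It is therefore enough to prove that $\sigma_0,\sigma_0',\sigma_0'',\sigma_0'''$ are algebraically independent over $\K_0:=\C(x)$.

\subsection{The linearization}

From now on, write $s=x+\alpha^2$ and $a=\Ai(s)$. By \eqref{eq:ab},
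\begin{equation}\label{eq:split}
\sigma_0=k+\omega,\qquad k:=\int_s^\infty\Ai(t)^2dt=a'^2-sa^2,\qquad \omega:=-\int_{-\infty}^\alpha\partial_x\bigl(\Ai(x+\tau^2)^2\bigr)d\tau .
\end{equation}
The function $y=\Ai(x+\tau^2)^2$ satisfies $y'''-4xy'=4\tau^2y'+2y=\partial_\tau(2\tau y)$. Hence
\begin{equation}\label{eq:omega}
\mathcal L\omega=-2\alpha a^2,\qquad\mathcal L:=\partial_x^2-4x .
\end{equation}
Note that $\omega>0$ for $x>0$.

\begin{lem}\label{lem:gal}
The functions $a,a',\omega,\omega'$ are algebraically independent over $\K_0$.
\end{lem}

\begin{proof}
We use the Galois correspondence for Picard-Vessiot extensions, and the fact that the Airy equation has Galois group $SL_2(\C)$ over $\C(x)$; see \cite{vdPS}. All fields below consist of meromorphic functions on $\C$.

Let $\K_1$ and $\K_2$ be the Picard-Vessiot extensions of $\K_0$ for $y''=sy$ and $y''=4xy$. Both have group $SL_2(\C)$. In particular, $a$ and $a'$ are algebraically independent over $\K_0$. Let $U_j\subset\K_j$ be the span of the products of two solutions of the $j$th equation. It is the irreducible three-dimensional representation of $\Gal(\K_j/\K_0)$. For $y\in U_1$ put $k_y:=\frac12y''-2sy$. Since $y'''=4sy'+2y$, we have
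\begin{equation}\label{eq:ky}
y''=2k_y+4sy,\qquad k_y'=-y .
\end{equation}

\emph{Step 1. An equivariant linear map $\iota:U_1\to\K_1$ whose values are entire functions has the form}
\begin{equation}\label{eq:iota}
\iota(y)=c_1y+c_2y'+c_3k_y,\qquad c_1,c_2,c_3\in\C[x].
\end{equation}
Indeed, imposing \eqref{eq:iota} on a basis of $U_1$ gives three linear equations for the $c_j$. Their determinant is half the Wronskian, a nonzero constant. So the solution is unique, lies in $\K_1$, and is entire. By equivariance it is fixed by the Galois group. Hence it is rational, and therefore polynomial.

\emph{Step 2. $\K_1\cap\K_2=\K_0$.} The group $\Gal(\K_1\K_2/\K_0)$ maps onto each $\Gal(\K_j/\K_0)$. So $\K_1\cap\K_2$ is stable under $\Gal(\K_2/\K_0)$, and is the fixed field of a normal subgroup. Suppose that $\K_1\cap\K_2\neq\K_0$. Then this subgroup lies in $\{\pm1\}$, and $U_2\subset\K_1$. Thus $U_2$ is an irreducible three-dimensional representation of $\Gal(\K_1/\K_0)$, and so it is isomorphic to $U_1$. By Step 1, $\Bi(4^{1/3}x)^2$ has the form \eqref{eq:iota}. But this function grows like $e^{(8/3+o(1))x^{3/2}}$, while \eqref{eq:iota} is at most $e^{(4/3+o(1))x^{3/2}}$. This is a contradiction.

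\emph{Step 3. $\omega\notin\K_1$.} The equation $\mathcal Ly=0$ has no nonzero rational solution, so $\mathcal L$ is injective on $\K_1$ by Step 2. For $\alpha=0$ the claim follows from \eqref{eq:omega}.

Let $\alpha\ne0$ and suppose that $\omega\in\K_1$. Then $\mathcal L(\K_1)$ is stable under the Galois group and contains $a^2$, so it contains $U_1$. Step 1 applies to $\iota=-2\alpha\mathcal L^{-1}$. Inserting \eqref{eq:iota} into $\mathcal L\iota(y)=-2\alpha y$ and using \eqref{eq:ky}, we obtain
\begin{align}
c_1''+4\alpha^2c_1+8sc_2'+2c_2-2c_3'&=-2\alpha,\label{eq:c1}\\
c_2''+4\alpha^2c_2+2c_1'-c_3&=0,\label{eq:c2}\\
c_3''-4xc_3+4c_2'+2c_1&=0.\label{eq:c3}
\end{align}
If $c_1=c_2=0$, then $c_3=0$ and \eqref{eq:c1} fails. So $n:=\max\{\deg c_1,\deg c_2\}\ge0$. By \eqref{eq:c3}, $\deg c_3<n$. By \eqref{eq:c2}, $\deg c_2<n$. Hence $\deg c_1=n$, and \eqref{eq:c1} forces $n=0$. Then $c_2=c_3=0$, and \eqref{eq:c3} gives $c_1=0$, a contradiction.

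\emph{Step 4.} The field $\K_1\K_2(\omega,\omega')$ is a Picard-Vessiot extension of $\K_1$. Its group $\mathcal G$ acts faithfully by affine maps on the plane $\omega+\ker\mathcal L$. By Step 2, the linear parts fill $SL_2(\C)$. The translations in $\mathcal G$ form an invariant subspace of $\ker\mathcal L$, so $\mathcal G$ contains either all translations or only the trivial one. In the first case, the orbit of $\omega$ is the whole plane. In the second case, $\mathcal G\cong SL_2(\C)$ is reductive, so it has a fixed point, and it is transitive on the complement of that point. By Step 3, the fixed point is not $\omega$.

In both cases the orbit of $\omega$ is dense. Hence a polynomial relation between $\omega$ and $\omega'$ over $\K_1$ also holds for the pair
\[
(\omega+\gamma_1y_1+\gamma_2y_2,\ \omega'+\gamma_1y_1'+\gamma_2y_2')
\]
for all $\gamma_1,\gamma_2\in\C$, where $y_1,y_2$ is a basis of $\ker\mathcal L$. Since the Wronskian of $y_1$ and $y_2$ is nonzero, the polynomial is zero. Thus $\omega,\omega'$ are algebraically independent over $\K_1$, and the lemma follows.
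\end{proof}

Let $\K:=\K_0(\sigma_0,\sigma_0',\sigma_0'',\sigma_0''')$. It contains $Q:=\mathcal L\sigma_0$ and $Q'$. By \eqref{eq:split} and \eqref{eq:omega},
\[
Q=-4xa'^2-2aa'+(4xs-2\alpha)a^2,\qquad Q'=-6a'^2-4\alpha aa'+(4x+2s)a^2 .
\]
These two quadratic forms in $(a,a')$ are not proportional over $\K_0$, because the minor $16\alpha x-12$ is not zero. So $Q/Q'$ is a non-constant rational function of $a'/a$ over $\K_0$. It follows that $a'/a$, and then $a$ and $a'$, are algebraic over $\K$. By \eqref{eq:split}, so are $\omega$ and $\omega'$. By Lemma \ref{lem:gal}, $\K$ has transcendence degree four over $\K_0$. This completes the proof of Theorem \ref{thm:order}.

\begin{thebibliography}{99}

\bibitem{Baik} J. Baik, Painlev\'e formulas of the limiting distributions for nonnull complex sample covariance matrices, \emph{Duke Math. J.} 133 (2006), 205--235.

\bibitem{BPS} J. Baik, A. Prokhorov and G. Silva, Differential equations for the KPZ and periodic KPZ fixed points, \emph{Comm. Math. Phys.} 401 (2023).

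\bibitem{BR} J. Baik and E. Rains, Limiting distributions for a polynuclear growth model with external sources, \emph{J. Stat. Phys.} 100 (2000), 523--541.

\bibitem{BZ} E. Bisi and N. Zygouras, GOE and Airy$_{2\to1}$ marginal distribution via symplectic Schur functions, in \emph{Probability and Analysis in Interacting Physical Systems}, Springer, 2019.

\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem{BFS08} A. Borodin, P. Ferrari and T. Sasamoto, Transition between Airy$_1$ and Airy$_2$ processes and TASEP fluctuations, \emph{Comm. Pure Appl. Math.} 61 (2008), 1603--1629.

\bibitem{BFS09} A. Borodin, P. Ferrari and T. Sasamoto, Two speed TASEP, \emph{J. Stat. Phys.} 137 (2009), 936--977.

\bibitem{Cor} I. Corwin, The Kardar-Parisi-Zhang equation and universality class, \emph{Random Matrices Theory Appl.} 1 (2012), 1130001.

\bibitem{CQR} I. Corwin, J. Quastel and D. Remenik, Continuum statistics of the Airy$_2$ process, \emph{Comm. Math. Phys.} 317 (2013), 347--362.

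\bibitem{IIKS} A. Its, A. Izergin, V. Korepin and N. Slavnov, Differential equations for quantum correlation functions, \emph{Int. J. Mod. Phys. B} 4 (1990), 1003--1037.

\bibitem{Joh} K. Johansson, Discrete polynuclear growth and determinantal processes, \emph{Comm. Math. Phys.} 242 (2003), 277--329.

\bibitem{KNS} H. Kawakami, A. Nakamura and H. Sakai, Degeneration scheme of 4-dimensional Painlev\'e-type equations, arXiv:1209.3836.

\bibitem{Kim} H. Kimura, The degeneration of the two dimensional Garnier system and the polynomial Hamiltonian structure, \emph{Ann. Mat. Pura Appl.} 155 (1989), 25--74.

\bibitem{Kol} E. Kolchin, Algebraic groups and algebraic dependence, \emph{Amer. J. Math.} 90 (1968), 1151--1164.

\bibitem{MQR} K. Matetski, J. Quastel and D. Remenik, The KPZ fixed point, \emph{Acta Math.} 227 (2021), 115--203.

\bibitem{vdPS} M. van der Put and M. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

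\bibitem{QR13} J. Quastel and D. Remenik, Supremum of the Airy$_2$ process minus a parabola on a half line, \emph{J. Stat. Phys.} 150 (2013), 442--456.

\bibitem{QR22} J. Quastel and D. Remenik, KP governs random growth off a 1-dimensional substrate, \emph{Forum Math. Pi} 10 (2022), e10.

\bibitem{Rah} M. Rahman, A new Fredholm kernel for the KPZ fixed point, arXiv:2612.21993.

\bibitem{TW1} C. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, \emph{Comm. Math. Phys.} 159 (1994), 151--174.

\bibitem{TW2} C. Tracy and H. Widom, Fredholm determinants, differential equations and matrix models, \emph{Comm. Math. Phys.} 163 (1994), 33--72.

\bibitem{TW3} C. Tracy and H. Widom, On orthogonal and symplectic matrix ensembles, \emph{Comm. Math. Phys.} 177 (1996), 727--754.

\bibitem{ZS} V. Zakharov and A. Shabat, A scheme for integrating the nonlinear equations of mathematical physics by the method of the inverse scattering problem. I, \emph{Funct. Anal. Appl.} 8 (1974), 226--235.

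\end{thebibliography}

\end{document}
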